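\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
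\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Chow rings of Hurwitz spaces of degree four and five in all codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k=4,5$, Canning and Larson computed the rational Chow ring of the Hurwitz space $\H_{k,g}$ in codimension up to about $g/k$, after discarding the factoring covers when $k=4$. We prove that their presentation is correct exactly in codimension at most $g/3$, and we find the relations that appear afterwards. We also determine the non-tautological classes in every genus. Together these results give the entire Chow ring of $\H_{4,g}$, factoring covers included, for $g\geq 12$, and the entire Chow ring of $\H_{5,g}$ for $g\geq 18$.
\end{abstract}
\maketitle

\section{Introduction}
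The kappa classes on $\M_g$ are algebraically independent in codimension up to about $g/3$ \cite{Bo}, which is where the Faber--Zagier relations \cite{PP} begin. The full Chow ring is known only for small $g$, and it can contain classes that are not polynomials in the kappa classes \cite{VZ}. For any sequence of moduli spaces one may likewise ask where the stable range ends, which relations come after it, and which classes are not tautological. This paper answers these three questions for the Hurwitz spaces of degree $4$ and $5$.

Write $\H_{k,g}$ for the stack of degree $k$ maps from a smooth connected genus $g$ curve to an unparametrized $\pp^1$, and $\C\xrightarrow{\alpha}\P\xrightarrow{\pi}\H_{k,g}$ for the universal cover. Put $f=\pi\circ\alpha$, $\psi=c_1(\omega_f)$ and $z=-\frac12c_1(\omega_\pi)$. The classes $f_*(\psi^iz^j)$, among which are $\kappa_i=f_*\psi^{i+1}$, generate the \emph{tautological ring} $R^*(\H_{k,g})$ inside the rational Chow ring $A^*(\H_{k,g})$. It contains the classes $c_2$, $a_i$, $a_i'$ defined by $z^2=-c_2$ and $c_i(E)=a_i+a_i'z$, where $E=(\alpha_*\O_\C/\O_\P)^\vee$. Let $\H^\nf_{k,g}$ be the open substack of covers that do not factor through an intermediate curve, so that $\H^\nf_{5,g}=\H_{5,g}$.

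Canning and Larson \cite[Theorem 1.1]{CL} computed $A^*(\H_{3,g})$ for all $g$. For $k=4,5$ they found explicit graded rings
\[
S_{4,g}=\qq[a_1,a_2',a_3']/\langle r_1,\dots,r_4\rangle,\qquad S_{5,g}=\qq[a_1,a_2',a_2,c_2]/\langle r_1,\dots,r_5\rangle
\]
that surject onto $R^*(\H_{k,g})$ and have the following dimensions.
\[
\begin{array}{c|cccccccc}
i&0&1&2&3&4&5&6&\geq7\\ \hline
\dim S^i_{4,g}&1&2&4&3&2&1&1&1\\
\dim S^i_{5,g}&1&2&5&6&7&4&3&2
\end{array}
\]
They proved that $S^i_{k,g}\to A^i(\H^\nf_{k,g})$ is an isomorphism when $g>4i+12$ for $k=4$, and when $g>5i+76$ for $k=5$.

Our main theorem gives the optimal range, goes past it, and puts the factoring covers back. Let $\F_h$ be the stack of towers of double covers $C\to C'\to\pp^1$ in which $C$ has genus $g$ and $C'$ has genus $h$. It is finite over $\H_{4,g}$ and defines a class $[\F_h]\in A^{2h+2}(\H_{4,g})$.

\begin{thm}\label{main}
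Let $g\geq2$.
\begin{enumerate}
\item For $k=4,5$, the map $S_{k,g}\to A^*(\H^\nf_{k,g})$ is surjective. It is injective in degree $i$ if and only if $g\geq 3i$. Moreover,
\[
\dim A^i(\H^\nf_{k,g})=\dim R^i(\H_{k,g})=\begin{cases}\dim S^i_{k,g}&\text{if }g\geq3i,\\ \dim S^i_{k,g}-1&\text{if }g=3i-1,\\ 0&\text{if }g\leq3i-2\text{ and }i\geq2k-3.\end{cases}
\]
\item The vector space $A^*(\H_{4,g})/R^*(\H_{4,g})$ has a basis consisting of
\[
[\F_h]\quad(h\geq0,\ g\geq6h+5),\qquad a_1[\F_h]\quad(h\geq1,\ g\geq6h+8),
\]
and, when $g=12$, the one further class $a_1[\F_1]$.
\item If $g\geq12$, then $R^*(\H_{4,g})=A^*(\H^\nf_{4,g})=S_{4,g}/S_{4,g}^{>g/3}$. The remaining products in $A^*(\H_{4,g})$ are given, for the classes $[\F_h]$ in (2), by
\[
A^{\geq2}(\H_{4,g})\cdot[\F_h]=0,\qquad \kappa_1[\F_h]=3(h-1)a_1[\F_h],
\]
and by the rule that $a_1[\F_h]=0$ unless it is listed in (2).
\item If $g\geq18$, then
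\[
A^*(\H_{5,g})=\begin{cases}S_{5,g}/S_{5,g}^{>g/3}&\text{if }g\equiv0,1\pmod3,\\[2pt] S_{5,g}/\langle\,25\kappa_1^n-54n(n-1)a_1\kappa_1^{n-1}\rangle&\text{if }g=3n-1.\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{rem}
The theorem leaves the dimensions of finitely many Chow groups undetermined, namely those with $i\leq 2k-4$ and $g\leq3i-2$. There we show only that $R^i(\H_{k,g})$ is a proper quotient of $S^i_{k,g}$, and we compute $A^i/R^i$. In particular, $A^*(\H_{4,g})$ is tautological if and only if $g\leq4$.
\end{rem}

\begin{rem}
The closest work since \cite{CL} concerns cohomology. Landesman and Levy \cite{LL} proved homological stability for Hurwitz spaces in a linear range, and Ma \cite{Ma} improved the slopes. Building on the work of Landesman and Levy, Bianchi \cite{Bi} split the stable cohomology of $\H_{k,g}$ according to intermediate covers and asked for a similar splitting of Chow groups. Theorem \ref{main} provides one for $k=4$, with its ring structure. The exceptional class in genus $12$ was already noticed in \cite[Remark 1.9]{CL}, and its non-vanishing is a consequence of van Zelm's theorem \cite{VZ}.
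\end{rem}

The method of \cite{CL} is to realize a large open part of $\H_{k,g}$ inside a vector bundle over a stack of bundles on $\pp^1$. We work with the whole space of sections, whose fiber dimension jumps. Its Chow groups are spanned by classes indexed by patterns of vanishing coordinates. In Section \ref{gens} we compare neighboring patterns and show that all these classes are tautological away from the factoring locus. The moves between patterns are modeled on those of De Concini--Lusztig--Procesi \cite{DLP}, and for $k=5$ the patterns are the ones in Bhargava's count of quintic rings \cite{Bh}.

Section \ref{low} rules out new relations in codimension at most $g/3$ by integrating over complete families of singular models of the cover $t=s^k$. Section \ref{high} obtains the relations in higher codimension from those of Faber--Zagier and Pixton, and Section \ref{fact} treats the factoring covers. Notation is fixed in Section \ref{conv}. The only computer calculations we rely on are those behind the presentations of $S_{k,g}$ in \cite{CL}.

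\section{Conventions and some intersection theory}\label{conv}
We work over $\cc$. Chow groups have rational coefficients, so proper surjections induce surjections on them. Stacks of bundles or sheaves are tacitly replaced by sufficiently large open substacks of finite type, which are quotient stacks. As in \cite[Section 2.3]{CL}, we divide by $\SL_2$ in place of $\mathrm{PGL}_2$, which does not change rational Chow rings. Throughout, $k\in\{4,5\}$ and $d=g+k-1$.

\subsection{The Hurwitz space}
Define a group $G\subset\GL(E)\times\GL(F)$ and a representation $U$ by
\[
\begin{array}{llll}
k=4:&\rank E=3,\ \rank F=2,&\det F=\det E,&U=F^\vee\otimes\Sym^2E,\\
k=5:&\rank E=4,\ \rank F=5,&\det F=(\det E)^2,&U=\wedge^2F\otimes E\otimes\det E^\vee.
\end{array}
\]
An element of $U$ cuts out a subscheme of $\pp E^\vee$, by two conics or by five Pfaffians. The elements that cut out $k$ reduced points form an open orbit, with stabilizer the symmetric group $\mathfrak S_k$ \cite{WY}.

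Let $\B$ be the stack of $G$-bundles $(E,F)$ on $\pp^1$-bundles with $\deg E=d$, and let $\U$ be the bundle associated to $U$. Write $c_i(F)=b_i+b_i'z$. The ring $A^*(\B)$ is a quotient of the polynomial ring $\Lambda$ on $c_2$, $a_1$ and the $a_i,a_i',b_i,b_i'$ with $i\geq2$ \cite{CL1}.

Let $\X$ be the stack of triples $(E,F,\eta)$ such that $\eta\in H^0(\U)$ lies generically in the open orbit and its generic fiber is a \emph{field} of degree $k$ over $K=\cc(t)$. Let $\X^\nf\subset\X$ be the open substack where this field has no intermediate subfield. The map $\mathfrak g\to\U$ given by $\eta$ is generically an isomorphism. Its cokernel therefore has no $H^1$, so $\X$ is smooth of the expected dimension. By the structure theorems of \cite{CE,Ca}, in the form given in \cite[Section 3]{CL1}, $\H_{k,g}$ is an open substack of $\X$. We set $\Delta=\X\smallsetminus\H_{k,g}$.

\subsection{The stable ring}\label{stable}
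Let $\Sigma\subset U\oplus U$ be the closed set of $1$-jets $(\eta(0),\eta'(0))$ for which the subscheme cut out by $\eta$ has a point over $0$ with tangent space of dimension at least $2$. A point of $\X$ lies in $\Delta$ exactly when one of its jets lies in $\Sigma$. This is \cite[Lemmas 5.1 and 6.1]{CL}; the positivity hypothesis there serves only to make the cover connected.

Let $\mathfrak j\subset\qq[c_i(E),c_i(F),z]$ be the ideal of $G\times\Gm$-equivariant classes supported on $\Sigma$, where $\Gm$ scales the derivative. Let $J\subset\Lambda$ be generated by $\pi_*v$ and $\pi_*(zv)$ for $v\in\mathfrak j$. The relations of \cite[Proposition 5.4 and Lemma 6.9]{CL} are obtained by covering $\Sigma$ by vector bundles over towers of Grassmannians, so they generate $J$. Thus $S:=S_{k,g}=\Lambda/J$. We use these facts from \cite[Sections 5.4, 6.4 and 7]{CL}.
\begin{itemize}
\item $S^1$ has basis $a_1,a_2'$, and $\kappa_1=12(d-1)a_1-12a_2'$.
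\item For $k=4$ and $i\geq5$, $S^i$ has basis $a_2'^i$.
\item For $k=5$ and $i\geq7$, $S^i$ has basis $a_2'^i,a_1a_2'^{i-1}$. The $r_j$ lie in $\langle a_1^2,a_2,c_2\rangle$.
\end{itemize}

\subsection{Singular conics}\label{conics}
Let $k=4$. Quadratic subfields of the generic fiber correspond to $K$-rational singular conics in the pencil. Such a conic gives a line subbundle $M\subset F$, and its vertex gives an exact sequence $0\to E'\to E\to L\to0$. The section $\eta$ induces
\[
q\colon M\to\Sym^2E'\qquad\text{and}\qquad p_{11}\colon F/M\to L^2.
\]
Let $\Y_{h,j}$ be the stack of these data for which the discriminant of $q$ has $2h+2$ zeros and $p_{11}$ has $j$ zeros. Comparing degrees gives $\deg F/M=2h+2+j$.

The map from infinitesimal motions of the two flags to the three equations saying that the conic is singular at the vertex is block triangular. Its diagonal blocks are
\begin{equation}\label{normal}
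p_{11}\colon M^{-1}\otimes F/M\to M^{-1}\otimes L^2,\qquad q\colon E'^\vee\otimes L\to M^{-1}\otimes E'\otimes L .
\end{equation}
Both are generically invertible. Hence $\Y_{h,j}$ is smooth and unramified over $\X$, and its normal bundle is filtered by the push forwards of the two cokernels. In particular it has codimension $2h+2+j$.

Let $\X_n\subset\X$ be the open substack where there is no singular conic with $\deg F/M\leq n$. Then $\X_n\smallsetminus\X^\nf$ has codimension greater than $n$. For $k=5$ put $\X_n=\X$.

\subsection{Spaces of sections}\label{sections}
Let $P$ be $\pp^1$ or the stacky line $\pp(1,3)$. For a flat family $\W$ of coherent sheaves on $P$ over a base $Y$, let $\V(\W)\to Y$ be the space of sections. A surjection $\W\to\W_1$ of flat families gives a virtual pullback $A_*(\V(\W_1))\to A_*(\V(\W))$. Indeed, tensoring with $0\to\O\to\O(N)^2\to\O(2N)\to0$, for $N$ large and divisible, exhibits $\V(\W)$ as the zero locus of a section of a vector bundle on an affine bundle over $\V(\W_1)$. Virtual pullbacks are compatible with composition, proper push forward and Gysin maps \cite{Man}. Taking $\W_1=0$ gives a map $A_*(Y)\to A_*(\V(\W))$, which is the usual pullback wherever $Y$ is smooth and $\V(\W)$ is smooth of the expected dimension.

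Suppose $Z\to Y$ is projective, $\W'\subset\W_Z$ has flat quotient, and $\gamma\in A_*(Z)$. We write
\[
[Z,\W',\gamma]\in A_*(\V(\W))
\]
for the push forward of the virtual pullback of $\gamma$ to $\V(\W')$. If $\W'\subset\W''$ have equal rank, then
\begin{equation}\label{euler}
[Z,\W',\gamma]=[Z,\W'',c_{\mathrm{top}}(\pi_*(\W''/\W'))\,\gamma].
\end{equation}

Let $\Coh_r$ be the stack of rank $r$ coherent sheaves on $P$ of a fixed numerical type. By tilting \cite{GL}, its finite type open substacks are open in stacks $[\mathbb A^N/\prod\GL_{n_i}]$ of quiver representations. So $\Coh_r$ is smooth and irreducible, its Chow ring is generated by the Chern classes of the $R\pi_*\W(n)$, and $A_*(\Coh_r)\otimes A_*(Y)\to A_*(\Coh_r\times Y)$ is surjective for all $Y$. The stack of extensions of one family by another is a vector bundle stack, and so has the Chow groups of its base.

\section{Generators for the Chow ring}\label{gens}
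\subsection{Set up}
Until Section \ref{resol} we fix $P=\pp^1$ or $\pp(1,3)$, and we let $\B$, $\X$ and $\X^\nf\subset\V(\U)$ denote the analogous stacks for $G$-bundles on $P$. The stacky line will be needed to control the Chow groups of $\Delta$.

\begin{thm}\label{surj}
The pullback $A^*(\B)\to A^*(\X^\nf)$ is surjective.
\end{thm}

Full flags in $E$ and $F$ determine a Borel subgroup $B\subset G$. A \emph{pattern} is a set $\sigma$ of coordinates on $U$ whose vanishing defines a $B$-stable subspace $U_\sigma$. A \emph{$\sigma$-family} is a projective morphism $Z\to\B$ together with a subsheaf $\U'\subset\U_Z$ with flat quotient, such that at each geometric point of $Z$ there are flags of subbundles for which $\U'$ agrees with $U_\sigma$ at the generic point of $P$. We call such flags \emph{adapted}. Let $M_\sigma\subset A_*(\V(\U))$ be the span of all classes $[Z,\U',\gamma]$ of $\sigma$-families. By \eqref{euler}, $M_\varnothing$ is the image of $A_*(\B)$.

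\begin{lem}\label{span}
The subspaces $M_\sigma$ span $A_*(\V(\U))$.
\end{lem}
\begin{proof}
Stratify $\B$ by splitting type. Over a stratum, let $\U'$ be the sum of the summands of $\U$ of non-negative degree. It equals $U_\sigma$ for some pattern $\sigma$ and for any flags refining the Harder--Narasimhan filtrations. Over the stratum, $\V(\U)=\V(\U')$ is a vector bundle. The closure of the stratum in the Quot scheme of $\U$ is a $\sigma$-family. Its classes are supported over the closure of the stratum and restrict to all classes on this vector bundle. Now use excision.
\end{proof}

\subsection{Comparing patterns}
Let $Q\supset B$ be the parabolic subgroup that forgets the flag within one block of $r$ consecutive indices of $E$ or of $F$. Let $\sigma^-\subset\sigma^+$ be patterns whose subspaces are $Q$-stable. We consider two cases. In each we define a smooth stack $\K$, a family $\W$ over it, and an open substack $\V^\circ\subset\V(\W)$.
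\begin{enumerate}
\item[(a)] Up to a character, $U_{\sigma^-}/U_{\sigma^+}$ is the standard representation of the block or its dual. We then call the $r+1$ patterns from $\sigma^-$ to $\sigma^+$ a \emph{chain}. Here $\K=\Coh_r$, $\W$ is the universal sheaf, and $\V^\circ$ consists of the generically nonzero sections.
\item[(b)] We have $k=5$, so that $U$ consists of quadruples of skew matrices. The block is all of $F$, $\sigma^-=\varnothing$, and $\sigma^+$ consists of all entries of the first matrix. Here $\K=\Coh_1\times\Bun_5$ parametrizes pairs $(N,F)$, $\W=N\otimes\wedge^2F$, and $\V^\circ$ consists of the sections of generic rank $4$.
\end{enumerate}

Suppose that $Z^-\to\B$ is projective and carries flat families $\U^+\subset\U^-\subset\U$ that are generically $U_{\sigma^+}\subset U_{\sigma^-}$, together with a map to $\K$ under which $\W$ pulls back to $\U^-/\U^+$. For $\beta\in A_*(Z^-)$ define
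\[
\Phi_\beta\colon A_*(\V(\W))\to A_*(\V(\U^-/\U^+))\to A_*(\V(\U^-))\to A_*(\V(\U))
\]
as the refined product with $\beta$ over the smooth stack $\K$, followed by virtual pullback and push forward. The compatibilities in Section \ref{sections} give
\begin{equation}\label{Phi}
\Phi_\beta[\widetilde\K,\W',\gamma]=[Z^-\times_\K\widetilde\K,\ \U',\ \beta\cdot\gamma],
\end{equation}
where $\U'\subset\U^-$ is the preimage of $\W'$.

\begin{lem}\label{compare}
Assume that $A^*(\K)\to A^*(\V^\circ)$ is surjective, and let $\sigma^-\subset\sigma\subset\sigma^+$. In case (a), $M_\sigma\subset M_{\sigma^-}+M_{\sigma^+}$. In case (b), $M_\sigma\subset M_\varnothing$ after restriction to $\X$.
\end{lem}
\begin{proof}
First, every $\Phi_\beta$ takes values in the asserted subspace. Classes pulled back from $\K$ go to $M_{\sigma^-}$ by \eqref{Phi}, so consider classes supported off $\V^\circ$. In case (b) they go to classes supported off $\X$, since a $K$-rational matrix of rank at most $2$ gives a $K$-point of the cover. In case (a), stratify $\K$ so that the torsion subsheaf $\T\subset\W$ is flat. Over a stratum the complement of $\V^\circ$ is the vector bundle $\V(\T)$. As in Lemma \ref{span}, the classes in question are spanned by $[\widetilde\K,\W',\gamma]$ with $\W'$ torsion, and these go to $M_{\sigma^+}$.

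Attach to a pair of full flags the invariant $\nu=(\nu_1,\nu_2)$, where $\nu_1$ is the total degree of the subbundles remembered by $Q$ and $\nu_2$ is the total degree of the others. Both are bounded above on $\B$. Order the invariants lexicographically. Let $(Z_1,\U_1)$ be an integral $\sigma$-family with adapted flags of invariant $\nu$ at its geometric generic point. We prove the claim for its classes by descending induction on $\nu$.

Let $\B_B\to\B_Q\to\B$ be the stacks of full and partial flags of subbundles of this numerical type. Let $Z^-$ be the closure of $\B_Q$ in the projective $\B$-stack that parametrizes partial flags of subsheaves together with subsheaves $\U^+\subset\U^-\subset\U$. It maps to $\K$; in case (b), $N$ is the last quotient of $E$, twisted by $\det E^\vee$. Over the locally free locus of $\K$, take the stack of full flags of subbundles of the corresponding type in $\W$ (case (a)) or in $F$ (case (b)). Let $\widetilde\K$ be its closure in the stack of flags of subsheaves together with a subsheaf $\W'\subset\W$, where $\W'$ corresponds to $U_\sigma/U_{\sigma^+}$.

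Then $Z=Z^-\times_\K\widetilde\K$ is a $\sigma$-family containing $\B_B$ as an open substack. At every other point of $Z$, saturating the subsheaves produces adapted flags with larger invariant. So classes supported on $Z\smallsetminus\B_B$ are covered by induction. The stack $\B_B$ is open in an iterated vector bundle stack over the classifying stack of a maximal torus. Its Chow ring is therefore generated by the first Chern classes of the graded pieces of the flags at a point of $P$, and these are sums of classes from $\B_Q$ and from $\widetilde\K$. The fiber product is transverse along $\B_B$, because $\B_Q\to\K$ is smooth. Hence the classes $\beta\cdot\gamma$ span $A_*(\B_B)$, and \eqref{Phi} proves the claim for all classes of $Z$.

Finally, the closed substack of $Z_1\times_\B Z$ on which $\U_1\subset\U'$ surjects onto $Z_1$. By \eqref{euler}, every class of $Z_1$ is a class of $Z$.
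\end{proof}

\begin{prop}\label{chain}
If $\sigma$ is an interior member of a chain, then $M_\sigma=M_{\sigma^-}+M_{\sigma^+}$.
\end{prop}
\begin{proof}
The stack $\V^\circ$ parametrizes extensions $0\to\O\to\W\to\W_1\to0$. Its Chow ring is generated by the Chern classes of the $R\pi_*\W_1(n)$, which equal those of the $R\pi_*\W(n)$. So Lemma \ref{compare} gives one inclusion.

For the other we may assume $r=2$, since any three consecutive members of a chain form a chain. After a projective surjective base change, any $\sigma^-$-family or $\sigma^+$-family can be completed to a pair $\U^+\subset\U^-$. By \eqref{Phi}, it now suffices to show that $A_*(\V(\W))$ is spanned by classes $[\widetilde\K,\W',\gamma]$ with $\W'$ of rank $1$.

Take first the stack of all subsheaves $\W'$ with the numerical type of $\O$. Then $\V(\W')\to\V(\W)$ is an isomorphism over $\V^\circ$, so we obtain all classes on $\V^\circ$. For the complement, consider a stratum of $\K$ on which the torsion subsheaf $\T$ is flat. For $N\gg0$, the subsheaves $\O(-N)\subset\W/\T$ are parametrized by a projective bundle, with hyperplane class $\zeta$, whose fiber dimension exceeds $b=h^1(\O(-N))$. Let $\W'$ be the preimage of $\O(-N)$. Then $\V(\W')=\V(\T)$, and the virtual pullback is $(-\zeta)^b$ times the flat pullback. Multiplying by a further power of $\zeta$ and pushing forward gives every class on $\V(\T)$. On the closure in the Quot scheme, $\W'$ still has negative degree and so has only torsion sections. Induction on the strata finishes the proof.
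\end{proof}

\subsection{A single skew form}
\begin{lem}\label{pfaff}
In case (b), $A^*(\K)\to A^*(\V^\circ)$ is surjective.
\end{lem}
\begin{proof}
Write $\varphi$ for the section. The map $\mathcal End\,F\to N\otimes\wedge^2F$ given by $\varphi$ has torsion cokernel, so $\V^\circ$ is smooth over $\Coh_1$ of the expected dimension. Stratify $\Coh_1$ by the type of the torsion of $N$. Over a stratum, $\V^\circ$ is an affine bundle over a vector bundle stack over the product of $\Coh_0$ with the corresponding stack for $N/\text{torsion}$. By Section \ref{sections}, excision and flat base change, we may assume that $N$ is a line bundle.

Consider first the analogous statement for generically nondegenerate $\varphi\in H^0(N\otimes\wedge^2F')$ with $F'$ of rank $4$. The proofs of Lemma \ref{span} and Proposition \ref{chain} apply verbatim to this representation of $\Gm\times\GL_4$. Patterns containing the entry $14$ or $23$ force $\varphi$ to be degenerate. The others lie in the chain $\varnothing\subset\{12\}\subset\{12,13\}\subset\{12,13,14\}$. So the statement holds in rank $4$. In particular, these stacks are irreducible.

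In rank $5$, let $\V_m\subset\V^\circ$ be the locus where $\varphi\wedge\varphi$ vanishes on a divisor $D\in|\O(m)|$ and on no larger divisor. On $\V_m$ there is a unique rank $4$ subbundle $F'\subset F$ with $\varphi\in H^0(N\otimes\wedge^2F')$, and $\det F'\otimes N^2=\O(D)$. Thus $\V_m$ is a stack of extensions of the line bundle $\det F\otimes N^2(-D)$ by $F'$, over a product of the rank $4$ stack with $B\Gm$. It is therefore irreducible, and its Chow ring is generated by classes from $\K\times|\O(m)|$.

Let $\mathcal L$ be the stack of data $(D,N|_D,F|_D,\varphi|_D)$. It is a vector bundle over the stack of data $(D,N|_D,F|_D)$. So the pullback of any class along the restriction map $\V^\circ\times|\O(m)|\to\mathcal L$ comes from $\K\times|\O(m)|$. The restriction map is smooth, because the obstructions lie in $H^1$ of the torsion cokernel above, twisted by $-D$. Let $\mathcal L'\subset\mathcal L$ be the closed substack where $\varphi\wedge\varphi|_D=0$. Its preimage lies over $\bigcup_{m'\geq m}\V_{m'}$ and contains $\V_m$ as an open subset.

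Now pull back the fundamental class of a suitable component of $\mathcal L'$, multiply by classes from $\K\times|\O(m)|$, and push forward to $\V^\circ$. The resulting classes come from $\K$, and modulo classes on the strata with $m'>m$ they give every class on $\V_m$. We conclude by descending induction on $m$.
\end{proof}

\subsection{Proof of Theorem \ref{surj}}
Call $\sigma$ \emph{good} if the restriction of $M_\sigma$ to $\X^\nf$ comes from $\B$. By Lemma \ref{span}, we must show that all patterns are good. Call $\sigma$ \emph{excluded} if no point of $\X^\nf$ lies generically in $U_\sigma$. Such patterns are good, and we denote any of them by $*$. By Proposition \ref{chain}, \emph{every member of a chain is good as soon as both ends are good or one interior member is good}.

For $k=4$, call the two conics $q$ and $p$. Patterns are closed under lowering indices and under replacing $p$ by $q$. A pattern containing $p_{11}$ or $q_{22}$ makes the generic fiber reducible, and one containing $q_{13}$ makes $q$ singular. The remaining nonempty patterns are the middle terms of the chains
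\begin{equation}\label{four}
\varnothing\subset\{q_{11}\}\subset\{q_{11},p_{11}\},\qquad\{q_{11}\}\subset\{q_{11},q_{12}\}\subset\{q_{11},q_{12},q_{13}\}.
\end{equation}

For $k=5$, let $l_{ij}$ be the number of the four matrices whose $(i,j)$ entry is in $\sigma$. These numbers decrease weakly in $i$ and $j$. A pattern is excluded if one of
\[
l_{25}\geq1,\quad l_{34}\geq1,\quad l_{15}\geq2,\quad l_{24}\geq2,\quad l_{14}\geq3,\quad l_{23}\geq3,\quad l_{13}=4
\]
holds, as in \cite{Bh}. Indeed, in each case some $K$-rational plane in $\pp E^\vee$ contains, over $\overline K$, a matrix of rank at most $2$. That plane would contain all five conjugate points, whereas they span $\pp^3$. We record the other patterns as $l_{12}l_{13}|\tau$, with \emph{tail} $\tau=l_{14}l_{23}l_{15}l_{24}$. By Lemmas \ref{compare} and \ref{pfaff}, all patterns with $l_{12}\leq1$ are good.

We write a chain in brackets, with its block as a subscript. For a fixed tail there are the chains
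\begin{align*}
&[11,21,31,41]_{E234},\quad[41,42,43,*]_{E234}&&\text{if the tail has entries at most $1$},\\
&[22,32,42]_{E34},\quad[42,43,*]_{E34}&&\text{for every tail},\\
&[11,21,22]_{F23},\quad[33,43,*]_{F23}&&\text{if $l_{24}=0$ and the middle term is a pattern}.
\end{align*}
If $l_{12}=l_{13}$, there is also the chain with block $F23$ that adds the entries $24$ and then $34$ of the first matrix. It shows that such a pattern with $l_{24}=1$ is good if and only if the one with $l_{24}=0$ is. We call all of these the \emph{standard chains}.

\emph{Step 1: tails with entries at most $1$.} The five patterns with $l_{13}=0$ form a chain containing $10|0000$, so they are good. The chain
\[
[11|1010,\ 21|1010,\ 22|1010,\ 22|2010,\ *]_{F2345}
\]
shows that $21|1010$, and hence $41|1010$, is good. With the prefix $41$ understood, use in turn
\begin{gather*}
[40|0000,\,0000,1000,1010]_{F345},\quad[1010,1110,1111,*]_{F345},\quad[40|0000,\,0000,0100]_{F12},\\
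[0100,1100,1110]_{F45},\quad[0100,1100,1101]_{F12}.
\end{gather*}
This treats $41|\tau$ for all eight tails, and the standard chains give the other prefixes.

\emph{Step 2.} Suppose that exactly one of $l_{14},l_{23}$ equals $2$. Then $43|\tau$ is the middle term of a chain with block $E23$, in which that entry takes the values $1,2,3$. So $43|\tau$ and $42|\tau$ are good.

\emph{Step 3.} By the standard chains, it remains to treat $22|\tau$ with $l_{24}=0$, and $42|\tau$ with $l_{14}=l_{23}=2$. With either prefix understood, use in turn
\begin{gather*}
[0000,1000,2000]_{E12},\quad[0000,0100,0200]_{E12},\quad[1010,2010,*]_{F45},\\
[1110,2110,*]_{F45},\quad[2010,2110,2111]_{F34},\quad[2111,2211,*]_{F34}.
\end{gather*}
Next consider $[1210,2210,*]_{F45}$. For the prefix $42$, its ends are good by Step 2. For the prefix $22$, its middle term is good because $22|2211$ is. Finally use
\[
[0200,1200,1210]_{F45},\quad[0200,1200,2200]_{E12},\quad[2000,2100,2200]_{E12},\quad[2200,2201,*]_{E12}.
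\]
Every pattern has now been treated.\qed

\begin{rem}\label{refine}
For $k=4$ and $P=\pp^1$, the same proof gives surjectivity on the larger open substack of $\X$ where there is no singular conic with $\deg M\geq d/2$. Only the last pattern in \eqref{four} ceases to be excluded on $\X$. The families of Lemma \ref{span} have $\deg M\geq d/2$, where $M$ is the line in the flag of $F$. For the second chain in \eqref{four}, $M$ is remembered by $Q$, so its degree never drops in the proof of Lemma \ref{compare}.
\end{rem}

\subsection{Resolution and excision}\label{resol}
We return to the unparametrized stacks of Section \ref{conv}. Let $I\subset\Lambda$ be the kernel of $\Lambda\to A^*(\X^\nf)$.

\begin{prop}\label{excision}
Every class on $\X$ supported on $\Delta$ is the sum of an element of $J$ and a class supported on $\Delta\smallsetminus\X^\nf$. Moreover, $A^*(\H^\nf_{k,g})=\Lambda/(I+J)$.
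\end{prop}
\begin{proof}
Parametrizing the target divides the Chow ring by $c_2$. So Theorem \ref{surj} and the graded Nakayama lemma give $A^*(\X^\nf)=\Lambda/I$. It remains to prove the first assertion.

Let $\widetilde\B\to\P$ be the bundle parametrizing a point $x$ of the target and quotients of the fibers $E_x$ and $F_x$ of dimensions $1$ and $k-3$. Let $E^-\subset E$ and $F^-\subset F$ be the kernels. They form a $G$-bundle. Let $\U'$ be the intersection of its associated bundle with $\U$, so that $\U(-2x)\subset\U'$. The quotient of $E_x$ is a point $y\in\pp E^\vee$, and $\eta$ is a section of $\U'$ under the following conditions.
\begin{itemize}
\item For $k=4$: both conics vanish at $y$, and the total space of the conic singled out by $F^-$ is singular at $y$.
\item For $k=5$: the plane $V_2\subset F_x^\vee$ lies in the kernel of the skew form $\eta(y)$, and is isotropic for all first derivatives of $\eta$ at $y$.
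\end{itemize}
Such data exist precisely when the jet of $\eta$ at $x$ lies in $\Sigma$. For $k=4$ this is the Jacobian criterion. For $k=5$ it is the Jacobian criterion too, because the conormal space to the locus of rank $2$ forms is $\wedge^2\ker\eta(y)$, all of whose elements are decomposable. (If $\eta(y)=0$, there are four hyperplane conditions on $V_2\in G(2,5)$, and they have a solution.) Hence $\widetilde\Delta=\V(\U')|_\X$ maps properly onto $\Delta$.

We claim that $A^*(\widetilde\B)$ surjects onto the Chow ring of the part of $\widetilde\Delta$ over $\X^\nf$. By Nakayama's lemma, now for $z$, we may fix $(\pp^1,x)$. Let $\rho\colon\pp(1,3)\to\pp^1$ be the cube root stack at $x$, with local coordinate $u$. The bundles $\rho^*E^-+u^2\rho^*E$ and $\rho^*F^-+u^2\rho^*F$ identify $\widetilde\B$ with a stack of $G$-bundles on $\pp(1,3)$, by the correspondence with parabolic bundles \cite{Bor}. Passing from $(E,F)$ to $(E^-,F^-)$ multiplies each local basis vector of $\U$ by $u^{3w}$ for some $w\in\{-1,0,1,2\}$. For these values $\lceil2w/3\rceil=\max(0,w)$. So the associated bundle on $\pp(1,3)$ pushes forward to $\U'$, and the claim is Theorem \ref{surj}.

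By \eqref{euler}, a class $\gamma$ from $\widetilde\B$ contributes the push forward of $c_{\mathrm{top}}(\pi_*(\U/\U'))\gamma$. This lies in $J$, since $\U'/\U(-2x)$ is a subbundle of the bundle of jets that is contained in $\Sigma$.
\end{proof}

\section{All relations in low codimension}\label{low}
\begin{prop}\label{indep}
If $g\geq3n$, then $I$ is zero in degree $n$. If $g=3n-1$, then $I$ has dimension at most $1$ in degree $n$.
\end{prop}

\subsection{Set up}
Let $(E_0,F_0,\eta_0)$ be the data of the genus $0$ cover $t=s^k$. A \emph{model} is a $G$-bundle $(E,F)$ on $\pp^1$ with the same generic fiber as $(E_0,F_0)$, for which $\eta_0$ has no poles. Its \emph{cost} is $\deg E-\deg E_0$. A model of cost $g$ is a point of $\X$. Modifications at distinct points of $\pp^1$ can be combined, and their costs add.

Let $\Gm$ act on $s$ with weight $2$, so that its action on the target lifts to $\SL_2$, and let $\hbar$ be the weight of $t$. Then $c_2=-\hbar^2/4$. Let $\ft$ be the Lie algebra of the diagonal torus of $G$, and let $W$ be the Weyl group. The characteristic classes of the fiber of $(E,F)$ at $\infty$ form the ring $\qq[\ft]^W$. For $V\in\{E,F\}$ put $\tau_j(V)=\pi_*\ch_{j+1}(V)$. A triangular change of variables gives
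\begin{equation}\label{vars}
\Lambda\subset\Lambda[\hbar]/\langle\hbar^2+4c_2\rangle=\qq[\hbar]\otimes\qq[\ft]^W\otimes\qq[\tau_j(V):1\leq j<\rank V].
\end{equation}
We detect the last factor by products of local families, as Miller \cite{Mi} did for the kappa classes. We detect the first two by torus-fixed models at $\infty$.

\subsection{Families at unramified points}
Let $\lambda=(e_i;f_i)$ be a cocharacter of $G$ with non-negative entries, and put $|\lambda|=\sum e_i$. Near an unramified point, with local coordinate $u$, we may regard $\eta_0$ as a constant element of the open orbit. A pair of filtrations $V_{\geq a}$ of type $\lambda$ gives lattices $\sum_au^{-a}V_{\geq a}[[u]]$. These form a model, of cost $|\lambda|$, exactly when $\eta_0$ has no component of negative $\lambda$-weight. Since $\eta_0$ is general, this condition is the transverse vanishing of a section of a vector bundle on the flag variety. Call its zero locus $Z_\lambda$. On $Z_\lambda$ we have $\tau_j(V)=\sum_{a\geq1}\ch_j(V_{\geq a})$ for $j\geq1$. We use the following cocharacters.
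\[
\begin{array}{c|l|c|l|c|c}
k&\lambda&|\lambda|&Z_\lambda&V&j\\ \hline
4&(0,0,1;\,0,1)&1&\text{finite, nonempty}&E&0\\
&(1,1,1;\,1,2)&3&\pp^1&F&1\\
&(1,1,2;\,2,2)&4&\pp^2&E&1,2\\ \hline
5&(0,0,0,1;\,0,0,0,1,1)&1&\text{finite, nonempty}&E&0\\
&(0,1,1,1;\,1,1,1,1,2)&3&\text{five lines}&F&1\\
&(1,1,1,1;\,1,1,2,2,2)&4&G(2,5)\cap\pp^5&F&2\\
&(1,1,1,2;\,2,2,2,2,2)&5&\pp^3&E&1,2,3\\
&(2,2,2,2;\,3,3,3,3,4)&8&\pp^4&F&3,4
\end{array}
\]
In the first row, $Z_\lambda$ is the set of lines through two of the four points. In the fourth, a point of $Z_\lambda$ is given by three of the five rank $2$ matrices and a common isotropic $3$-plane; one exists because three lines in $\pp^4$ have a transversal. In the fifth, it is a rank $2$ matrix with an isotropic hyperplane.

The pairs $(V,j)$ in the table index the polynomial generators $\ch_{j+1}(V)$ of $\qq[\ft]^W$. Let $\Gamma(V,j)$ be $Z_\lambda$ or, in the case of a projective space, a linear subspace of dimension $j$. For $j\geq1$ we have $\int_{\Gamma(V,j)}\tau_j(V)\neq0$, while the filtration of the other bundle is locally constant. For the surface $G(2,5)\cap\pp^5$ this holds because $c_1^2-2c_2=5-2c_2$ is odd.

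We need two more curves on which $\tau_1(E)$ has nonzero degree. It suffices that the lattice $E$ be non-constant, since $-\tau_1(E)$ is the Pl\"ucker class of the lattice.

The first, $\Gamma'$, has cost $3$. It lies in $Z_\lambda$ for $\lambda=(0,1,2;1,2)$ or $(0,0,1,2;0,1,1,2,2)$. For $k=4$, take one of the four points, a varying conic, and its tangent line at the point. For $k=5$, take two of the rank $2$ matrices $A_1,A_2$, a common kernel vector $v$, and a varying net $\langle A_1,A_2,A_3\rangle$. We then need a $3$-plane containing $v$, isotropic for $A_1$ and $A_2$, and killed by $A_3(v,\cdot)$. It exists because two skew forms on a $3$-dimensional space have a common isotropic plane.

The second, $\Gamma_0$, has cost $2$, but sits at the ramified point $t=0$ and so can be used only once. The rings $\cc+\cc(s^2+cs^3)+s^4\cc[[s]]$, for $c\in\cc$, are distinct planar singularities containing $t$. By \cite{CE,Ca} they define models, and we let $\Gamma_0$ be the completion of this family. On $\Gamma_0$ we have $E\supset E_0$. We also have $F\supset F_0$, because $F$ is saturated in $\Sym^2E$ for $c\in\cc$.

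\subsection{Fixed models at infinity}
Choose eigenbases of $E_0$ and $F_0$ near $\infty$, with weights $\hbar x_0$ for some $x_0\in\ft_\qq$. The coordinate of $\eta_0$ belonging to a weight $w$ of $U$ is $c_wt^{-w(x_0)}$, where $c_w=0$ unless $w(x_0)$ is a non-negative integer. Rescaling the basis vectors by $t^\lambda$ replaces $x_0$ by $x=x_0+\lambda$. This gives a model if and only if $w(x)\geq0$ whenever $c_w\neq0$. Let $\Omega$ be the set of such $x$.

No root of $G$ vanishes at a point of $\Omega$. Indeed, modulo $\mathbb Z$ the coordinates of $x$ are the characters of the Galois group $\mu_k$ on the fibers of $E_0$ and $F_0$. Those of $E_0$ are the $k-1$ nontrivial characters. Since $\Sym^2E_0/F_0$ is the regular representation, those of $F_0$ are also distinct.

\begin{lem}\label{interp}
Let $m\geq1$, and let $u\in\qq[\ft]^W$ be nonzero of degree at most $m$. There is an $x\in\Omega$ with $u(x)\neq0$ and $|x-x_0|\leq3m-1$. For $k=4$ we may also arrange that both $F$-coordinates of $x-x_0$ are at least $m-1$.
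\end{lem}
\begin{proof}
We use difference operators of the kind that describe minuscule monopoles in \cite{BFN}. For $(V,j)$ in the table, let $\zeta$ be the power of the hyperplane class that cuts $\Gamma(V,j)$ out of $Z_\lambda$, viewed as a polynomial on $\ft$. Set
\[
(\mathsf Mu)(x)=\sum_{\lambda'\in W\lambda}\chi_{\lambda'}(x)\,u(x+\lambda'),\qquad \chi_\lambda=\zeta\cdot\frac{\prod_{w(\lambda)<0}w}{\prod_{\beta(\lambda)<0}\beta},
\]
where $w$ runs over the weights of $U$, $\beta$ runs over the roots, and the $\chi_{\lambda'}$ are the $W$-translates of $\chi_\lambda$. This is the localization formula for a push forward from the flag variety, so $\mathsf M$ preserves $\qq[\ft]^W$. For each $\lambda$ in the table, all $w(\lambda)$ are at least $-1$. So if $x\in\Omega$ and $x+\lambda'\notin\Omega$, then some $w$ has $w(x)=0$ and $w(\lambda')=-1$, which forces $\chi_{\lambda'}(x)=0$. Thus $(\mathsf Mu)(x)$ involves only values of $u$ on $\Omega$.

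The polynomial $\mathsf M(1)$ is a constant, and it is zero for $j\geq1$. The operator $\mathsf M-\mathsf M(1)$ lowers degree by $j+1$. It acts on leading terms as the derivation $D_{V,j}=\sum\chi_{\lambda'}\partial_{\lambda'}$. For $j\geq1$ we have $D_{V,j}\ch_{j+1}(V')=\int_{\Gamma(V,j)}\tau_j(V')$, which is nonzero exactly when $V'=V$. Also $D_{E,0}\ch_1(E)=\#Z_\lambda\neq0$. Hence a non-constant homogeneous invariant is not killed by $D_{V,j}$ if $\ch_{j+1}(V)$ is a generator of largest degree occurring in it.

So there is a sequence of these operators, with $\sum(j_i+1)=\deg u$, that takes $u$ to a nonzero constant. Evaluating at $x_0$ gives $x\in\Omega$ with $u(x)\neq0$ and cost at most $\sum|\lambda_i|$. Since $|\lambda_i|\leq3j_i+2$, this proves the first claim.

For $k=4$, apply in addition $m-1-\sum j_i$ times the operator $\mathsf M$ for $\lambda=(0,1,1;1,1)$ and $\zeta=1$. It multiplies constants by $\#Z_\lambda=4$. The $F$-coordinates of $\lambda_i$ are at least $j_i$, so those of $x-x_0$ are now at least $m-1$. Here $|\lambda_i|\leq3j_i+1$, so the cost is at most $2m-2+\sum(j_i+1)\leq3m-2$.
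\end{proof}

\begin{proof}[Proof of Proposition \ref{indep}]
Let $\Theta\in I$ be nonzero of degree $n$, and expand it as in \eqref{vars}. Let $n'$ be the largest degree in the $\tau$-classes that occurs. Among the terms of $\tau$-degree $n'$, let $N$ be the largest number of $\tau$-factors, and let $\Theta_0$ be the sum of the terms with $N$ factors.

Consider a product $\Gamma=\Gamma_1\times\dots\times\Gamma_N$ of positive-dimensional local families at distinct points, of total dimension $n'$. Each $\tau_j(V)$ is a sum of classes pulled back from the factors. So the terms of $\tau$-degree $n'$ integrate over $\Gamma$ to
\[
u=\partial_{\Gamma_1}\cdots\partial_{\Gamma_N}\Theta_0\in\qq[\hbar]\otimes\qq[\ft]^W,
\]
where $\partial_{\Gamma_i}$ is the constant vector field $\tau\mapsto\int_{\Gamma_i}\tau$. The vector fields of $\Gamma'$, $\Gamma(F,1)$ and the $\Gamma(V,j)$ with $j\geq2$ span all constant vector fields. We choose the $\Gamma_i$ among these so that $u\neq0$. The curves have cost $3$ and the others have cost at most $3j-1$. So $\Gamma$ has cost at most $3n'$, and at most $3n'-1$ if $N<n'$.

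The polynomial $u$ is homogeneous of degree $m=n-n'$. If $m\geq1$, choose $x\in\Omega$ with $u(1,x)\neq0$ by Lemma \ref{interp}. If $m=0$, take $x=x_0$. The total cost is at most $3n$, and it is at most $3n-1$ unless $N=n$. When $N=n$, $\Theta_0$ is a form of degree $n$ in $\tau_1(E),\tau_1(F)$. If $\partial_{\Gamma_0}\Theta_0\neq0$, we can take one factor to be $\Gamma_0$ and again reach cost $3n-1$. So cost $3n-1$ suffices unless the component of $\Theta$ in $\qq[\tau_1(E),\tau_1(F)]$ is a nonzero element of the line killed by $\partial_{\Gamma_0}$. The proposition therefore follows if we obtain a contradiction whenever the total cost is at most $g$.

Add modifications of cost $1$ at further unramified points until the cost is $g$. Move all the finite points to $0$ using $\Gm$, and take the limit of $\Gamma$ in the projective scheme of models between $(E_0,F_0)$ and a fixed twist of it. The limit is a $\Gm$-invariant cycle with the same Chern numbers as $\Gamma$. Combined with the model $x$ at $\infty$, it is an equivariant family in $\X$. Over this family $\Theta$ has equivariant integral $\hbar^mu(1,x)\neq0$, because terms of $\tau$-degree below $n'$ integrate to zero.

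On the other hand, $\Theta$ vanishes on $\X_n$ by Section \ref{conics}. So it is enough to see that the family lies in $\X_n$, and only $k=4$ is in question. The cover $t=s^4$ has a unique quadratic subfield, and $\deg F_0/M=2$. Each $\Gamma_i\neq\Gamma_0$ has $F$-coordinates at least $\dim\Gamma_i$. Together with Lemma \ref{interp}, this gives $F\supset F_0(D)$ for a divisor $D$ of degree at least $n-1$. The inclusion persists in the limit, so $\deg F/M\geq n+1$ throughout the family.
\end{proof}

\section{Relations in high codimension}\label{high}
\subsection{The kappa classes}
Put $\mathsf p_i=\alpha_*\psi^i$, so that $\kappa_i=\pi_*\mathsf p_{i+1}$. The class $\psi+2z$ is the hyperplane class of $\pp E^\vee$, and the Casnati--Ekedahl resolution computes the class of $\C\subset\pp E^\vee$. So $\mathsf p_i$ is a homogeneous polynomial in $z$ and the Chern classes of $E$ and $F$. We use this to view $\kappa_i$ as an element of $\Lambda$.

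\begin{lem}\label{kappa}
Let $\mathfrak n\subset S$ be generated by $c_2$ and all $a_i,b_i$. Then $S/\mathfrak n=\qq[\kappa_1]$, and $\kappa_i\in\mathfrak n$ for $i\geq2$. For $k=5$, the following identities hold in $\overline R=R^*(\H_{5,g})/\langle a_1^2,a_2,c_2\rangle$:
\[
\kappa_2=\tfrac3{10}a_1\kappa_1,\qquad\kappa_i=0\ \ (i\geq3),\qquad f_*(z\psi)=2a_1,\qquad f_*(z\psi^i)=0\ \ (i\geq2).
\]
\end{lem}
\begin{proof}
Modulo $\mathfrak n$, every Chern class of positive degree is a multiple of $z$, and $z^2=0$. So an element of $\mathfrak j$ contributes only through its linear part, and $S/\mathfrak n$ is a quotient of $\qq[a_i',b_i']$ by linear forms. It is thus a polynomial ring. Its Hilbert function is bounded and $a_2'\neq0$ in it, so it is $\qq[a_2']=\qq[\kappa_1]$. It follows that the linear parts of elements of $\mathfrak j$ span a complement to $c_2(E)$ among the Chern classes of degree at least $2$. By induction on degree, each $\mathsf p_i$ is, modulo $\mathfrak j$, a polynomial in $z$, $c_1(E)$ and $c_2(E)$. This gives $\kappa_i\in\mathfrak n$ for $i\geq2$.

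In $\overline R[z]/\langle z^2\rangle$, the only monomial of degree at least $3$ in these three classes that can be nonzero is $c_1(E)c_2(E)=a_1a_2'z$. Since $\mathsf p_1=2c_1(E)-10z$, this proves all the identities but the first.

For the first, use that no fiber of a degree $5$ cover contains a divisor $2x_1+2x_2+2x_3$. On the fiber product $\C^3\times\P$, let $\ell_i$ be the divisor where $x_i$ lies over the point of $\P$, and let $\delta_{ij}$ be the diagonals. Then
\[
\prod_{i=1}^3\Bigl(\ell_i-2\sum_{j<i}\delta_{ij}\Bigr)\Bigl(\ell_i+\psi_i-2\sum_{j<i}\delta_{ij}\Bigr)=0,
\]
because this is the top Chern class of a rank $6$ bundle with a nowhere vanishing section. We have $\ell_i^2=2z\ell_i$ and $\delta_{ij}^2=-\psi_i\delta_{ij}$. Modulo $z$, the product is therefore
\[
\ell_1\psi_1\,(\ell_2\psi_2-6\psi_1\delta_{12})\,(\ell_3\psi_3-6\psi_1\delta_{13}-6\psi_2\delta_{23}+8\delta_{13}\delta_{23}),
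\]
which pushes forward to $\mathsf p_1^3-18\mathsf p_1\mathsf p_2+120\mathsf p_3$ on $\P$. The omitted terms are $z$ times quadratic expressions in $z,\mathsf p_1,\mathsf p_2$, so they vanish over $\overline R$, as does $\mathsf p_1^3$. Applying $\pi_*$ gives $120\kappa_2=36a_1\kappa_1$.
\end{proof}

The value of $\kappa_2$ agrees with the quadruple ramification class in \cite[Lemma 7.13]{CL}, which is $6\kappa_2$ in $\overline R$. It differs from the simplified expression printed in \cite[Lemma 7.11]{CL}, which we do not use.

\subsection{The Faber--Zagier relations}
Set
\[
\mathsf A=\sum_{i\geq0}\frac{(6i)!}{(3i)!(2i)!}\Bigl(\frac t{12}\Bigr)^i,\qquad\mathsf B=\sum_{i\geq0}\frac{6i+1}{6i-1}\,\frac{(6i)!}{(3i)!(2i)!}\Bigl(\frac t{12}\Bigr)^i,\qquad\mathsf C=\mathsf B/\mathsf A .
\]
Then $\log\mathsf A=5t+180t^2+\cdots$ and $\mathsf C=-1+12t+360t^2+\cdots$. Write $\{\sum u_it^i\}=\sum u_i\kappa_it^i$, where $\kappa_0=2g-2$, and put $\mathsf e=\exp(-\{\log\mathsf A\})$. The coefficient of $t^n$ vanishes in the Chow ring for the following series:
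\begin{itemize}
\item $\mathsf e$ on $\M_g$, if $3n-g-1$ is even and non-negative;
\item $\mathsf e\cdot(\{\mathsf C\}^2+\{\mathsf C^2\})$ on $\M_g$, if $3n-g-1$ is even and positive;
\item $\mathsf e\cdot\mathsf C(\psi t)$ on $\M_{g,1}$, with $\mathsf e$ pulled back from $\M_g$, if $3n-g-1$ is odd and positive.
\end{itemize}
The first two are Faber--Zagier relations \cite{PP}. The third is a relation of Pixton \cite{Pi}, proved in Chow by Janda \cite{Ja}. Let $\rho_0$ and $\rho_2$ be the pullbacks of the first two to $\H_{k,g}$. Pull the third back to $\C$, multiply it by $\psi$ or by $z$, and push forward; call the results $\rho_1$ and $\rho_z$. We normalize all four by the factor $n!/(-5)^n$.

\begin{proof}[Proof of Theorem \ref{main}(1) and (4)]
By Propositions \ref{excision} and \ref{indep}, the map $S^n\to A^n(\H^\nf_{k,g})$ is surjective, it is injective for $g\geq3n$, and its kernel has dimension at most $1$ for $g=3n-1$. It factors through $R^n(\H_{k,g})$. Modulo $\mathfrak n$ we have $\rho_0=\kappa_1^n$ and $\rho_1=-(\kappa_0+\frac{12}5n)\kappa_1^n$. So whenever $g<3n$, one of these is a nonzero element of $S^n$ that vanishes on $\H_{k,g}$. For $k=4$ and $n\geq5$ it spans $S^n$. This proves (1), except for the vanishing when $k=5$.

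Let $k=5$ and $n\geq7$. By Section \ref{stable}, the ideal $\langle a_1^2,a_2,c_2\rangle$ is zero in $S^n$. Hence $R^n(\H_{5,g})=\overline R{}^n$, and by Lemma \ref{kappa} this group is spanned by
\[
x=\kappa_1^n\qquad\text{and}\qquad y=\tfrac{36}5n(n-1)\kappa_1^{n-2}\kappa_2=\tfrac{54}{25}n(n-1)a_1\kappa_1^{n-1}.
\]
Over $\overline R$ we have $\kappa_2^2=a_1\kappa_2=0$ and
\begin{gather*}
\mathsf e=e^{-5\kappa_1t}(1-180\kappa_2t^2),\qquad f_*(z\,\mathsf C(\psi t))=-5+24a_1t,\\
\{\mathsf C\}=-\kappa_0+12\kappa_1t+360\kappa_2t^2,\qquad\{\mathsf C^2\}=\kappa_0-24\kappa_1t-576\kappa_2t^2.
\end{gather*}
Extracting coefficients gives
\begin{align*}
\rho_0&=x-y,&\rho_2&\equiv\tfrac{28}{25}(5\kappa_0+12n-8)\,y\pmod{\rho_0},\\
\rho_1&=-(\kappa_0+\tfrac{12}5n)(x-y)-\tfrac{14}5y,&\rho_z&=-5(x-y)-\tfrac{20}{9(n-1)}y.
\end{align*}
Suppose $g\leq3n-2$. If $3n-g-1$ is even, then $\rho_0$ and $\rho_2$ show that $R^n(\H_{5,g})=0$. If it is odd, then $\rho_1$ and $\rho_z$ show the same, unless $39n=20g+43$. In that case $n\geq17$, and the even case applies to $n-1$. We conclude because $S^n=a_2'S^{n-1}$. This completes (1).

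For (4), note that $i>g/3\geq6$ forces $i\geq7$. If $g=3n-1$, the kernel in degree $n$ is spanned by $x-y$, and the ideal generated by $x-y$ contains $S^{n+1}$.
\end{proof}

\section{Factoring covers}\label{fact}
\subsection{Set up}\label{factsetup}
Let $k=4$. At a point of $\Y_{h,j}$ lying over $\H_{4,g}$, the vertex of the singular conic misses the smooth curve $C$, so $j=0$. Projection from the vertex is then a double cover of $C'=V(q)\subset\pp E'^\vee$. Thus $\F_h$ is the part of $\Y_{h,0}$ over $\H_{4,g}$.

Conversely, let $\beta\colon C'\to\pp^1$ be a smooth double cover of genus $h$, with $\beta_*\O=\O\oplus N^{-1}$. Choose a line bundle $H$ of degree $d-j$ on $C'$, and sections $p_{11}\in H^0(\O(j))$ and $s\in H^0(H^2\otimes N^{-2}(-j))$. Set
\begin{equation}\label{build}
E'=\beta_*H,\qquad L=N(j),\qquad E=E'\oplus L,\qquad F=\Sym^2E'\times_{\beta_*H^2}N^2(j),
\end{equation}
and let $\eta\colon F\to\Sym^2E'\oplus L^2$ be given by the projection and by $p_{11}$. Then $M=\det E'\otimes N^{-1}$, and we obtain a point of $\Y_{h,j}$ whenever the generic fiber is a field. Completing the square shows that $\F_h$ is the stack of triples $(C',H,s)$ with $j=0$ for which $s$ has reduced zeros and the cover is connected.

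\begin{lem}\label{chowF}
If $g\geq4h+1$, then $\F_h$ is irreducible and $A^*(\F_h)$ is spanned by $1$ and $a_1$. We have $\kappa_1=3(h-1)a_1$ on $\F_h$, and $a_1=0$ on $\F_0$.
\end{lem}
\begin{proof}
The stack $\F_0$ is the complement of a relative conic in a $\pp^2$-bundle over the hyperelliptic locus, so its Chow ring is $\qq$.

Let $h\geq1$. Pairs $(C',H)$ correspond to triples $(E',N,q)$, as in \cite{La}. Since $q$ is irreducible, its coefficient of lowest degree is nonzero. So these triples form an open substack of a vector bundle over an open substack of the stack of pairs $(E',N)$. The sections $s$ form a further vector bundle, as $2g+2-4h>2h-2$. Because $A^*(\H_{2,h})=\qq$, we have $z^2=0$ and $c_1(N)=(h+1)z$. Hence $A^*(\F_h)$ is generated by the components of $e_1=c_1(E')=a_1+(g+2-h)z$ and $e_2=c_2(E')$.

Let $\zeta=c_1(H)$, so that $\zeta^2=e_1\zeta-e_2$ and $\beta_*\zeta=e_1+(h+1)z$. The $1$-jet of $s$ vanishes nowhere, which gives $(2\zeta-(2h+2)z)(2\zeta-(h+3)z)=0$. Thus $\zeta^2=\frac{3h+5}2\zeta z$ and $\zeta^3=0$. Pushing these two equations forward yields
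\[
2e_2=e_1^2-\tfrac{h+3}2ze_1,\qquad e_1^3-\tfrac{5h+11}2ze_1^2=0.
\]
By the first, $a_1$ generates the ring. The coefficient of $z$ in the second is $\frac12(6g+1-11h)a_1^2$, so $a_1^2=0$. Finally, $c_2(E)=e_2+(h+1)ze_1$ gives $a_2'=\frac14(4g+9-h)a_1$, and the formula for $\kappa_1$ follows.
\end{proof}

The condition $\deg M\geq d/2$ on $\F_h$ reads $g\geq4h+1$. By Remark \ref{refine} and Lemma \ref{chowF}, $A^*(\H_{4,g})/R^*(\H_{4,g})$ is spanned by the classes $[\F_h]$ and $a_1[\F_h]$ with $g\geq4h+1$. There is at most one of them in each codimension, so it remains to decide which ones are tautological.

\subsection{Tautological classes from the resolvent cubic}
\begin{lem}\label{tautF}
Let $g\geq4h+1$. If $g\leq6h+4$, then $[\F_h]$ is tautological. If $g\leq6h+7$ and $(g,h)\neq(12,1)$, then $a_1[\F_h]$ is tautological.
\end{lem}
\begin{proof}
Put $m=2h+2$. By Lemma \ref{chowF}, removing the images of the $\F_{h'}$ with $h'<h$ does not change the Chow groups in codimension at least $m$, so we remove them. The singular conics are the roots of the cubic form $\det\eta\in H^0(\Sym^3F\otimes\det F^\vee)$.

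Suppose $3n-d\geq-1$. The stack of pairs $\ell\subset F$, with $\ell$ an invertible subsheaf of degree $d-n$, is smooth and is proper over $\Bun_2$. It carries the vector bundle $\pi_*(\ell^{-3}\otimes(\det F)^2)$. Let $\theta_n\in A^n(\Bun_2)$ be the push forward of its top Chern class. The pullback of $\theta_n$ to $\H_{4,g}$ is tautological, and it is the virtual class of the locus where $\det\eta$ vanishes on $\ell$. If $g\leq6h+4$, we may take $n=m$. The locus is then $\F_h$, which has the expected dimension. So $\theta_m$ is a positive multiple of $[\F_h]$.

It remains to treat $h\geq1$ and $6h+5\leq g\leq6h+7$, so that $i=3m-d$ lies in $\{-2,-3,-4\}$. Any line subbundle of $F$ of degree at least $d-m$ is now a root of $\det\eta$. Let $\T$ be the stack of cubic forms on bundles $F$ whose summands have degree at least $m$. Let $\T_m\subset\T$ be the closed substack where $F\cong\O(m)\oplus\O(d-m)$. Our open part of $\H_{4,g}$ maps to the locus of forms with nonzero discriminant. There $\T$ is smooth and $\T_m$ has codimension $m$. The preimage of $\T_m$ is $\F_h$, so $[\T_m]$ pulls back to a positive multiple of $[\F_h]$.

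The group $A^1(\T_m)$ has as basis the classes $y_1,y_2$ of the summands $\O(m)$ and $\O(d-m)$. On $\F_h$ we have $F/M=N^2$, so $y_1=0$ and $y_2=a_1$. To compute in $A^1(\T_m)$ we may parametrize $\pp^1$. Put $y=y_1-y_2$ and $b=d-2m-2$. The four coefficients of the cubic form have classes $w_r=2y_1-y_2-ry$ and degrees $d_r=i+r(b+2)$, for $0\leq r\leq3$.

Embed $\T$ in a vector bundle over $\Bun_2$ as in Section \ref{sections}. Push a class forward to this bundle, restrict it to the splitting locus, and divide by the result for the virtual class of $\T$. This attaches a rational function of $y_1,y_2$ to each class. For $[\T_m]$ it is $y^{b+1}w_0^{i+1}$. For the class of the splitting locus, pulled back from $\Bun_2$, it is $y^{b+1}$. If $i=-2$, the latter class is therefore $w_0[\T_m]$. Since $w_0=-a_1$ on $\F_h$, this settles $g=6h+5$.

Now compare $\theta_{m+1}$ with the push forward of the vector bundle of forms that lie in $\ell\cdot\Sym^2F\otimes\det F^\vee$, where $\deg\ell=d-m-1$. The two classes agree where $\ell$ is saturated, so their difference is $\gamma[\T_m]$ for some $\gamma\in A^1(\T_m)$. Over the splitting locus, the subsheaves $\ell$ form a $\pp^1$, with hyperplane class $\epsilon$. The excess bundle $H^1(\ell^{-1}\otimes F)$ has Euler class $(y+\epsilon)^b$. Hence
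\[
\gamma\,y^{b+1}w_0^{i+1}=\int_{\pp^1}(y+\epsilon)^b\Bigl((w_0+3\epsilon)^{i+4}-w_0^{i+1}\prod_{r=1}^3\frac{w_r^{d_r+1}}{(w_r-\epsilon)^{d_r}}\Bigr).
\]
Each factor of the product equals $w_r+d_r\epsilon$. At $(y_1,y_2)=(0,-1)$ we have $(w_0,\dots,w_3)=(1,0,-1,-2)$, and the right side is $b+3(i+4)-2m=2(5h+7-g)$. So $\gamma$ restricts to $2(g-5h-7)a_1$ on $\F_h$.

The second of our two classes misses $\H_{4,g}$. Indeed, a curvilinear fiber lies on a smooth conic, so $\det\eta$ vanishes identically on no fiber. Any $\ell$ dividing it is thus saturated, which would give $\deg F/M=m+1$. This is impossible, because $\deg F/M$ is even on $\H_{4,g}$. Therefore $\theta_{m+1}$ is a positive multiple of $(g-5h-7)a_1[\F_h]$. For $h\geq1$ and $g\in\{6h+6,6h+7\}$, the coefficient vanishes only at $(g,h)=(12,1)$.
\end{proof}

\subsection{Non-tautological classes}
\begin{lem}\label{nontaut}
Let $\varepsilon\in\{0,1\}$, $h\geq\varepsilon$ and $n=2h+2+\varepsilon$. If $g\geq3n-1$, then $a_1^\varepsilon[\F_h]$ is not tautological.
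\end{lem}
\begin{proof}
Suppose that it is. By Proposition \ref{excision}, there is an equation
\begin{equation}\label{contra}
a_1^\varepsilon[\overline{\F}_h]+\xi=\Theta\qquad\text{in }A^n(\X),
\end{equation}
with $\Theta\in\Lambda$ and $\xi$ supported on $\Delta\smallsetminus\X^\nf$. Then $\Theta\in I$, so $\Theta=0$ if $g\geq3n$. If $g=3n-1$, the class $\rho_0\notin J$ vanishes on $\H_{4,g}$. By Proposition \ref{excision}, some element of $\rho_0+J$ is supported on $\Delta\smallsetminus\X^\nf$. By Proposition \ref{indep}, that element spans $I$ in degree $n$. So after changing $\xi$ we may assume $\Theta=0$ in all cases.

We test \eqref{contra} by self-intersection. Fix a smooth $C'$ of genus $h$, an integer $0\leq j\leq\varepsilon$, and $p_{11}\neq0$. Let $\mathcal S_j$ be the stack of pairs $(H,s)$ as in \eqref{build} with $s\neq0$. It is a $\mu_2$-gerbe over a connected finite \'etale cover of $\Sym^mC'$, where $m=2g+2-4h-4j$. Let $\mathcal S_j^\circ$ be the open substack where the norm of $s$ is not a square. There the generic fiber is a field with exactly one quadratic subfield. The complement of $\mathcal S_j^\circ$ has codimension at least $m/2>n$, so it does not affect Chow groups in codimension at most $n$.

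Let $x$ be the numerical class of the divisor where $s$ vanishes at a given point $w\in C'$. Then $x\equiv2c_1(H|_w)\equiv a_1$. Up to constant factors, the cokernels in \eqref{normal} are the fibers of $H^{-1}$ at the $2h+2$ ramification points and the fibers of $M^{-1}$ at the $j$ zeros of $p_{11}$. So on $\mathcal S_j$ the Euler class of the normal bundle of $\Y_{h,j}$ is numerically a nonzero multiple of $x^{2h+2+j}$.

Under specialization, neither $\deg F/M$ nor the genus of the quadratic subfield can increase. So if the closure of a component of $\Y_{h',j'}$ of codimension at most $n$ meets $\mathcal S_j^\circ$, then $h'=h$, $j\leq j'\leq\varepsilon$, and $C'$ is generically smooth on that component. For each such $j'$ there is only one such component. Indeed, given $(C',H,L)$, what remains is to choose the extension $E$ and a section of $(\Sym^2E/M)\otimes(F/M)^{-1}$, and the three graded pieces of this bundle have no $H^1$. The same semicontinuity shows that $\Y_{h,j}\to\X$ is proper near $\mathcal S_j^\circ$. Being unramified and injective, it is a closed embedding there.

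If $\varepsilon=0$, then $\xi$ vanishes near $\mathcal S_0^\circ$ for dimension reasons. So \eqref{contra} gives $x^n\equiv0$ on $\mathcal S_0$, which is absurd because $x$ is ample.

Let $\varepsilon=1$. Restricting \eqref{contra} to $\mathcal S_1^\circ$ shows in the same way that the component of $\Y_{h,1}$ above has coefficient zero in $\xi$. Near $\mathcal S_0^\circ$, the class $\xi$ is then a divisor on $\Y_{h,0}$ supported on $\Delta$. On $\mathcal S_0$ it is a multiple of the divisor where $s$ has a double zero. That divisor is irreducible, since $m>2h$. On $\Sym^mC'$ it has class $2((m+h-1)x-\theta)$ \cite[Chapter VIII, \S5]{ACGH}. So \eqref{contra} gives
\[
\bigl(x+c((m+h-1)x-\theta)\bigr)\,x^{n-1}\equiv0
\]
for some $c\in\qq$. Multiply by $x^{m-n}$ and by $\theta x^{m-n-1}$, and use $x^m=1$, $x^{m-1}\theta=h$ and $x^{m-2}\theta^2=h(h-1)$. This pairing on $\qq x\oplus\qq\theta$ has determinant $-h\neq0$. So both coefficients of the first factor vanish, that is, $c=0$ and $1=0$. This is a contradiction.
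\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Lemmas \ref{chowF}, \ref{tautF} and \ref{nontaut} prove (2), except for the class $a_1[\F_1]\in A^5(\H_{4,12})$. By (1) we have $R^5(\H_{4,12})=0$, so we need only show that this class is nonzero. The map $\H_{4,12}\to\M_{12}$ is proper away from the curves of gonality at most $3$, and it sends $\F_1$ onto the bielliptic locus with one-dimensional fibers. Suppose $a_1[\F_1]=0$. Since $a_1$ spans $A^1(\F_1)$, the bielliptic class in $A^{11}(\M_{12})$ is then supported on curves of gonality at most $3$. But $A^3(\H_{3,12})=0$ by \cite[Theorem 1.1]{CL}, and $A^1(\H_{2,12})=0$. So the bielliptic class is zero, whereas it is not tautological by \cite{VZ}.

For (3), the description of $R^*(\H_{4,g})$ follows from (1), because $i>g/3\geq4$ forces $i\geq5$. The two product formulas follow from Lemma \ref{chowF} and the projection formula. Finally, suppose that $a_1[\F_h]$ is not listed in (2). If $h=0$, it vanishes by Lemma \ref{chowF}. If $h\geq1$, it is tautological of codimension $2h+3>g/3$, and so it vanishes as well.
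\end{proof}

\end{document}
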